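\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{Sharp chaos thresholds and monotonicity of entropy for chaotic NOR gates and set/reset flip-flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold voltage of a chaotic NOR gate was modeled by Rahman, Jordan and Blackmore as a piecewise linear map with two turning points. They proved that it has all periods and is Li--Yorke chaotic when both inputs are exactly $1$. We treat every pair of analog inputs in $[0,1]^2$ and every slope parameter. We find necessary and sufficient conditions for chaos and for the presence of all periods, and the exact threshold beyond which both turning points belong to one mixing attractor. Our main theorem is that, beyond this threshold, raising either input strictly increases the topological entropy and preserves every cycle that avoids the turning points. The level sets of the entropy there are therefore arcs. The entropy has its maximum $\log(1+\sqrt2)$ only at the ideal input, and we determine the exact power law by which it falls away from that value. The results yield an explicit chaos criterion for the first threshold unit of the set/reset flip-flop.
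\end{abstract}

Pacs numbers: 05.45.Ac, 05.45.Pq, 84.30.-r

\section{Introduction}

Chaotic circuits have been used as logic elements for more than two decades. Murali, Sinha and Ditto \cite{MSD} obtained a NOR gate by attaching a threshold control unit to Chua's circuit, and Cafagna and Grassi \cite{CG} built a set/reset flip-flop (RSFF) on the same principle. The differential equations for such circuits are hard to analyze, which led to discrete models \cite{BRS,RB}. Rahman, Jordan and Blackmore \cite{RJB} then derived interval maps for the threshold voltages from their own experiments.

The model in \cite{RJB} is written for inputs $(I_1,I_2)\in[0,1]^2$, but its chaos theorem concerns the single input $(1,1)$. A physical input is never exactly at its nominal level, and inside a flip-flop one input of each gate is the analog output of the other. It is therefore natural to ask which inputs produce chaos, and how the amount of chaos depends on them.

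We answer both questions. Theorem \ref{Thm: Chaos} gives the exact chaotic region and contains \cite[Theorem 2]{RJB} as the case $I_1=I_2=1$. Theorem \ref{Thm: Mono}, our main result, shows that the topological entropy is monotone in each input. The difficult case is the one nearest to normal operation, where two turning points with unrelated orbits lie in the same attractor. Theorem \ref{Thm: Loss} gives the exact order of the entropy lost to an imperfect input.

Section \ref{Sec: Previous} reviews earlier work and states the results we borrow. Section \ref{Sec: NOR} is the core of the article and treats the NOR gate. In Section \ref{Sec: RSFF} we pass to the flip-flop and evaluate our formulas at the parameters of \cite{RJB}.

\section{Background}\label{Sec: Previous}

\subsection{Previous investigations}

Piecewise linear maps with one turning point are well understood. Ito, Tanaka and Nakada \cite{ITN} classified the skew tent maps, and their entropy is monotone in the slopes \cite{MV91,MV92}. Reduction to a skew tent map is a standard step for maps with three pieces \cite{PSSA}, and we use it whenever only one turning point matters.

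With two turning points the picture changes. The level sets of entropy, or \emph{isentropes}, are connected for real polynomials with real critical points \cite{MT,BvS15}, but the entropy need not be monotone in a single critical value \cite{BvS13}. Indeed, when an attractor contains two turning points, one expects cycles to be both created and destroyed along a typical parameter path \cite{DGK}.

Monotonicity in individual parameters is known for stunted sawtooth maps \cite{MT} and for two-piece circle maps \cite{AM}. For multimodal piecewise linear maps, Levin, Shen and van Strien \cite{LSvS} determine the sign of a transversality determinant. This does not say in which direction each critical relation unfolds along a given path, which is what we need. Our method of following cycles and controlling the sign of their velocities is in the spirit of \cite{Tsujii,LSvS}. The estimate that makes it work here, Lemma \ref{Lem: Velocity}, appears to be new.

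\subsection{Results used in the proofs}

All maps below are continuous and piecewise strictly monotone on a compact interval, and $h$ denotes topological entropy.

\begin{itemize}
\item[(P1)] Let $T(u)=\min\{1+su,\,1-tu\}$ with $s,t>0$ and $st\le s+t$. Its entropy $h_T(s,t)$ and its periods are the same on every compact invariant interval containing $0$. We have $h_T\le\log2$, with equality when $st=s+t$. The entropy is positive if and only if $t>1$ and $st>1$, and otherwise every period divides $4$. There is a $3$-cycle if and only if $t\ge1+1/s$ \cite{ITN}. Finally, $h_T$ is nondecreasing in $s$ and $t$ \cite{MV91,MV92}; the appendix contains a short proof.

\item[(P2)] The entropy of $F$ equals the growth rate of the number of monotone pieces of $F^n$, and $h(F)\le\limsup\frac1n\log\#\Fix(F^n)$. Entropy is lower semicontinuous \cite[Ch.~4]{ALM}. Among maps with a fixed number of monotone pieces, it is continuous at every map with $h\ge\log2$ \cite{Mis}.

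\item[(P3)] A transitive map of entropy $\log\lambda>0$ is conjugate to a map with slopes $\pm\lambda$ \cite{Parry}. It has a unique measure of maximal entropy, and that measure has full support \cite{Hof}.

\item[(P4)] Call a map \emph{exact} if every nondegenerate interval eventually covers the whole domain. An exact piecewise linear map with all slopes of modulus greater than $1$ has a unique absolutely continuous invariant probability. It is exponentially mixing for observables of bounded variation \cite{Liv}.
\end{itemize}

\section{NOR gate}\label{Sec: NOR}

\subsection{Derivation}

In \cite{RJB} the threshold voltage of the first gate obeys
\[
\xi_{n+1}=f(I_1,I_2,\xi_n)=|I_1-I_2|+I_1I_2\,y_f(\xi_n),
\]
where $y_f$ is an odd three-piece map of $[-\mu\nu,\mu\nu]$ with parameters $\mu=\mu_f>1$ and $\nu=\nu_f>0$. The second gate in \cite{RJB} is a symmetric tent map, whose theory is classical, so we leave it aside. Put $x=\xi/\nu$ and
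\[
b=I_1I_2,\qquad \alpha=\frac{|I_1-I_2|}{\nu},\qquad \kappa=\frac{\mu+1}{\mu-1},\qquad s=\mu b,\qquad t=\kappa b .
\]
We call $b$ the \emph{gain}. The model becomes
\begin{equation}\label{Eq: F}
F(x)=\begin{cases}
\alpha-s-t(x+1), & -\mu\le x\le-1,\\
\alpha+sx, & -1\le x\le1,\\
\alpha+s-t(x-1), & 1\le x\le\mu .
\end{cases}
\end{equation}
Its image is $Y=[\alpha-s,\alpha+s]$, so it maps its domain into itself exactly when
\begin{equation}\label{Eq: Self}
\alpha+s\le\mu .
\end{equation}
We assume \eqref{Eq: Self} throughout. It holds for equal inputs, whatever the value of $\nu$. It holds for all inputs if and only if $\mu\nu\ge1$. Necessity follows from the input $(1,0)$. For sufficiency, if $\mu\nu\ge1$ and $I_1\ge I_2$, then
\begin{equation}\label{Eq: Slack}
\mu-s-\alpha\ \ge\ \mu(1-I_1I_2-I_1+I_2)=\mu(1-I_1)(1+I_2)\ \ge\ 0 .
\end{equation}
We write $H(I_1,I_2)=h(F)$ and $\delta=F(1)-1=\alpha+s-1$. The set $Y$ carries all the cycles and all the entropy.

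\subsection{Basic properties}

Suppose $\alpha<s-1$. Then the middle branch has the repelling fixed point $x_0=-\alpha/(s-1)$, which divides $Y$ into two \emph{sides}. Let
\[
A=1+x_0,\qquad B=1-x_0,\qquad r=\frac BA=\frac{s-1+\alpha}{s-1-\alpha}\ge1 .
\]
We use the coordinate $z=(x-x_0)/B$ on the right side and $z=(x_0-x)/A$ on the left. On either side $z\in[0,s]$, and the turning point is $z=1$. The number
\[
z_0=1+\frac st=\frac{\mu^2+1}{\mu+1}>\frac{\mu+1}2>\sqrt\mu
\]
does not depend on the inputs. An orbit obeys
\begin{equation}\label{Eq: z}
z_{n+1}=\begin{cases}
sz_n, & z_n\le1\quad\text{(\emph{inner} point)},\\
t(z_0-z_n), & 1\le z_n\le z_0\quad\text{(\emph{returning} point)},\\
\rho\,t(z_n-z_0), & z_n>z_0\quad\text{(\emph{crossing} point)},
\end{cases}
\end{equation}
where $\rho=r$ if $z_n$ is on the right and $\rho=1/r$ if it is on the left. The orbit changes side only after a crossing point. To avoid a clash with the constant $z_0$, we index orbits by $n\ge1$.

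Now suppose $s>z_0$, and set
\[
d=s-z_0,\qquad \theta=td=st-s-t>0,\qquad N=2s-\mu-1>0 .
\]
By \eqref{Eq: Self}, $s-1-\alpha\ge N$, so the coordinates above exist automatically. The second images of the turning points $\pm1$ lie on the opposite sides and have coordinates $m_\pm=\theta r^{\pm1}$. Since $F(1)\in[1,\mu]$, we have $F^2(1)\ge F(\mu)=\alpha-b\ge-1$. Hence
\begin{equation}\label{Eq: Basic}
t>\frac{s}{s-1}>1,\qquad 0<m_-\le m_+=\theta r\le1 .
\end{equation}
In particular, every crossing point is followed by an inner point. Moreover $m_+=1$ only if $b=1$, and in that case $m_-=1$ as well.

\subsection{Chaos}

The dynamics is organized by three values of the gain,
\[
b_1=\max\Big\{\frac1\kappa,\frac1{\sqrt{\mu\kappa}}\Big\},\qquad
b_2=\frac{1+\sqrt{1+4\kappa/\mu}}{2\kappa},\qquad
b_3=\frac{\mu^2+1}{\mu(\mu+1)} .
\]
The conditions $b>b_1$, $b\ge b_2$ and $b>b_3$ mean, respectively, $\min\{t,st\}>1$, $t\ge1+1/s$ and $s>z_0$. Thus $b_1<b_2<b_3<1$. Up to $b_3$ we reduce $F$ to a skew tent map. Beyond $b_3$ we compare it with its constant slope model.

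\begin{thm}\label{Thm: Chaos}
Let $\mu>1$ and assume \eqref{Eq: Self}.
\begin{itemize}
\item[(a)] $H>0$ if and only if $\delta>0$ and $b>b_1$. Otherwise every period divides $4$.
\item[(b)] $F$ has cycles of all periods if and only if $\delta>0$ and $b\ge b_2$.
\item[(c)] If $\delta>0$ and $0<b\le b_3$, then $H=h_T(s,t)\le\log2$. If also $\alpha<s-1$, both sides of $Y$ are invariant.
\item[(d)] If $b>b_3$, then $F$ is exact on $Y$ and has a unique absolutely continuous invariant probability, which is exponentially mixing. Furthermore,
\[
\log2<H\le\log(1+\sqrt2),
\]
with equality on the right if and only if $I_1=I_2=1$.
\end{itemize}
For $\mu\ge1+\sqrt2$, the condition $\delta>0$ may be omitted from (a) and (b), and $b_1=1/\kappa$.
\end{thm}

\begin{proof}
If $b=0$, the map is constant. If $\delta\le0$, then $Y\subset[-1,1]$, where $F$ is affine and nondecreasing. In both cases every orbit converges to a fixed point.

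Let $\delta>0$ and $0<b\le b_3$, so that $st\le s+t$. If $\alpha\ge s-1$, the interval $[-1,\alpha+s]$ contains $Y$, and on it $u=(x-1)/\delta$ conjugates $F$ to $T$. If $\alpha<s-1$, there are no crossing points, and on each side $u=(z-1)/(s-1)$ conjugates $F$ to $T$. Now (P1) and \cite{LY} give (c), and they give (a) and (b) in this range.

Let $b>b_3$, which implies $\delta>0$. On either side, the intervals $0\le z\le1$ and $1\le z\le z_0$ both cover their union. Hence all periods occur and $H>0$.

An interval $J\subset Y$ that misses $x_0$ contains at most one turning point, so
\[
|F(J)|\ge\frac{st}{s+t}\,|J|,\qquad\text{where }\frac{st}{s+t}>1 .
\]
Some iterate of $J$ therefore contains $x_0$. It then expands until it covers one side. The image of that side contains the side itself and an interval of the other side adjacent to $x_0$, and this interval expands in turn. Thus $F$ is exact, and (P4) applies. For later use, note that the time needed to cover $Y$ is bounded in terms of a lower bound on $|J|$, uniformly for inputs near $(1,1)$.

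Write $H=\log\lambda$, and let $\varphi:Y\to[0,1]$ be an increasing conjugacy to a map with slopes $\pm\lambda$. That map also has the form \eqref{Eq: z}, with $s=t=\lambda$, $z_0=2$ and its own ratio $r$. Let $M_\pm$ be its values of $m_\pm$. Since $\varphi$ preserves order, $M_\pm\in(0,1]$, and $M_\pm=1$ exactly when $m_\pm=1$. Consequently $\lambda>2$ and
\begin{equation}\label{Eq: M}
M_+M_-=\lambda^2(\lambda-2)^2 .
\end{equation}
This gives $\lambda(\lambda-2)\le1$, that is $\lambda\le1+\sqrt2$, with equality exactly when $b=1$.

Finally, $\mu\ge1+\sqrt2$ is equivalent to $\mu\ge\kappa$. In that case $b_1=1/\kappa$, and $b>b_1$ implies $s\ge t>1$, hence $\delta>0$.
\end{proof}

Positive entropy implies Li--Yorke chaos, while bounded periods force every orbit to converge to a cycle. So (a) is also the exact criterion for chaos in the sense used in \cite{RJB}.

\subsection{Monotonicity}

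From now on $\mu\nu\ge1$. Let $b>b_3$ and $I_1\ge I_2$. We multiply one input by $e^\tau$ and denote $d/d\tau$ by a dot, so that $\dot s=s$ and $\dot t=t$. The idea is to show that a periodic point near a turning point always moves away from it. The obstacle is that $r$ changes too, which helps at one turning point and hurts at the other. We first bound this effect.

\begin{lem}\label{Lem: Ratio}
Let $\chi=2d/N$ and $\gamma=\dot r/r$. Then
\[
0<\chi\le\frac2{\mu+1},\qquad r\le\kappa(1-\chi),\qquad |\gamma|\le\frac{s\chi}d .
\]
\end{lem}

\begin{proof}
We have $N-2d=2z_0-\mu-1=(\mu-1)/\kappa$, so $1-\chi=(\mu-1)/(\kappa N)$. The first claim follows from $N\le\mu-1$. The second follows from $s-1+\alpha\le\mu-1$ and $s-1-\alpha\ge N$.

Differentiation gives
\[
\gamma=\frac{2\,[(s-1)\dot\alpha-s\alpha]}{(s-1)^2-\alpha^2}.
\]
Put $w=I_2/\nu$, so that $w\le\mu I_2=s/I_1$. If $I_2$ is raised, then $\dot\alpha=-w$ and the bracket equals $-(s-1)w-s\alpha$. If $I_1$ is raised, then $\dot\alpha=\alpha+w$ and the bracket equals $(s-1)w-\alpha$. In both cases its modulus is at most $(s/I_1)(s-1+\alpha)$. By \eqref{Eq: Slack} and $N<s$,
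\[
I_1(s-1-\alpha)\ge I_1N+\mu I_1(1-I_1)(1+I_2)\ge I_1N+(1-I_1)s\ge N .
\]
Hence $|\gamma|\le2s/N=s\chi/d$.
\end{proof}

Consider a cycle, other than $x_0$, that avoids the turning points. It is repelling, so it varies smoothly with $\tau$. Set $W_n=z_n-\dot z_n$. Differentiating \eqref{Eq: z} gives
\begin{equation}\label{Eq: W}
W_n=\begin{cases}
z_n+W_{n+1}/s & \text{at inner points},\\
z_n-W_{n+1}/t & \text{at returning points},\\
z_n\pm\gamma(z_n-z_0)+W_{n+1}/(\rho t) & \text{at crossing points},
\end{cases}
\end{equation}
with the upper sign on the right side. The next lemma is the key estimate. Its constant does not depend on the cycle or on the inputs.

\begin{lem}\label{Lem: Velocity}
At every crossing point of such a cycle,
\[
W_n\ \ge\ c_0:=\frac{z_0-4\mu/5}{\kappa}=\frac{\mu^2-4\mu+5}{5\kappa(\mu+1)}>0 .
\]
\end{lem}

\begin{proof}
Let $V=\max\{0,-\min_nW_n\}$, and let $U$ be the maximum of $W_n$ over the points with $z_n>1$. At an inner point $W_n\le1+W_{n+1}/s$, and $1+K/s\le K$ for every $K\ge t$ by \eqref{Eq: Basic}. Working backwards along each run of inner points, we get
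\begin{equation}\label{Eq: Upper}
W_n\le\max\{t,U\}\quad\text{for all }n .
\end{equation}

At a crossing point $(z_n-z_0)/z_n\le d/s$, so Lemma \ref{Lem: Ratio} gives $|\gamma|(z_n-z_0)\le\chi z_n$. The next point is inner, so $W_{n+1}\ge-V/s$. Also $r/(st)\le(1-\chi)\mu/s^2$, because $\kappa/t=\mu/s$. Therefore
\begin{equation}\label{Eq: Lower}
W_n\ge(1-\chi)\Big(z_n-\frac{\mu V}{s^2}\Big)\quad\text{at crossing points}.
\end{equation}
Since $1-\chi\ge1/\kappa$ and $z_n>z_0$, it suffices to prove $V\le4s^2/5$.

Suppose $V>0$. The value $-V$ is not attained at an inner point, by \eqref{Eq: W}. It is not attained at a crossing point, by \eqref{Eq: Lower} and $\mu<s^2$. So it is attained at a returning point, where \eqref{Eq: Upper} gives $-V\ge1-\max\{t,U\}/t$. Thus
\begin{equation}\label{Eq: UV}
U\ge t(1+V).
\end{equation}

\emph{Case 1: $U$ is attained at a returning point.} Then $U\le z_0+V/t$, and \eqref{Eq: UV} yields
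\[
V(t-1/t)\le z_0-t<s/t .
\]
As $t-1>1/(s-1)$ and $t+1>2$, we obtain $V<s/(t^2-1)<s(s-1)/2$, which suffices.

\emph{Case 2: $U$ is attained at a crossing point $z_n$.} Let this point be followed by exactly $k\ge1$ inner points, and put $\ell=t(z_n-z_0)=z_{n+1}/\rho\le\theta$. By \eqref{Eq: W}, $W_{n+1}=kz_{n+1}+W_{n+k+1}/s^k$. Hence
\begin{equation}\label{Eq: Case2}
U\le s(1+\chi)+\frac{k\ell}t+\frac{U}{\rho ts^k}.
\end{equation}
We use $\theta r\le1$ to bound each of the last two terms. First, $\ell^2\le\theta rz_{n+1}\le z_{n+1}\le s^{1-k}$. The inequality of arithmetic and geometric means then gives
\[
k\ell\le ks^{(1-k)/2}\le\sum_{j=0}^{k-1}s^{-j}<\frac s{s-1}<t .
\]
Second, $1/(\rho s^k)=\ell/z_{n+k+1}<\theta$, and also $1/(\rho s^k)\le r/s$. Multiplying these two bounds shows that $1/(\rho s^k)\le s^{-1/2}$, so
\begin{equation}\label{Eq: Coef}
\frac1{\rho ts^k}\le\frac1{t\sqrt s}<\frac{s-1}{s^{3/2}}\le\frac2{3\sqrt3}<\frac25 .
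\end{equation}
Finally, $s\chi\le2s/(s+1)\le(s+1)/2$. Now \eqref{Eq: Case2} gives $U\le\frac52(s+1)$, and \eqref{Eq: UV} gives
\[
V<\frac{5(s^2-1)}{2s}-1<\frac{4s^2}5 .
\]
The last inequality is equivalent to $8s(s-2)^2+(7s^2-22s+25)>0$. This holds because the quadratic has negative discriminant.
\end{proof}

We can now prove the main theorem. Lemma \ref{Lem: Velocity} shows that the old cycles survive and that they leave a gap around each turning point. The gap forces the entropy to increase strictly.

\begin{thm}\label{Thm: Mono}
Let $\mu>1$ and $\mu\nu\ge1$. Let $I=(I_1,I_2)$ and $I'=(I_1',I_2')$ be distinct inputs with $I_1\le I_1'$ and $I_2\le I_2'$.
\begin{itemize}
\item[(a)] If $I_1I_2>b_3$, every cycle at $I$ that avoids the turning points continues to a cycle at $I'$ with the same itinerary, and $H(I)<H(I')$.
\item[(b)] $H(I)\le H(I')$ whenever $\delta>0$ at $I'$. If $\mu\ge1+\sqrt2$, then $H$ is nondecreasing in each input on the whole square.
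\item[(c)] For $\log2<h<\log(1+\sqrt2)$, the isentrope $\{H=h\}$ is the graph of a continuous, strictly decreasing function, and it joins the edge $I_2=1$ to the edge $I_1=1$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We raise the inputs one at a time and split the path where it meets the diagonal. By symmetry, it is enough to treat a path $0\le\tau\le\tau_1$ of the kind considered above.

Extend the three branches of $F$ affinely. A periodic itinerary then determines a unique formal cycle, which is smooth in $\tau$. If this is a true cycle at $\tau=0$, it remains a true cycle in $Y$ until one of its points meets $\pm1$. Indeed, it cannot first reach an endpoint $F(\pm1)$ of $Y$, because by \eqref{Eq: Basic} the only preimage of that endpoint in $Y$ is $\pm1$.

The fixed point $x_0$ persists, so consider any other cycle. Let $\Lambda=\max\{\mu,\kappa\}$, and let $d_0$ be the value of $d$ at $\tau=0$. Note that $d$ increases with $\tau$. If $|z_n-1|<d_0/\Lambda$, then $z_{n+1}$ is a crossing point. By \eqref{Eq: W} and Lemma \ref{Lem: Velocity},
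\[
\dot z_n=-\frac{W_{n+1}}s\le-\frac{c_0}\Lambda\quad\text{if }z_n<1,\qquad
\dot z_n=\frac{W_{n+1}}t\ge\frac{c_0}\Lambda\quad\text{if }z_n>1 .
\]
Thus the cycle never meets a turning point. Moreover, at $\tau=\tau_1$ all its points satisfy
\[
|z_n-1|\ge\min\{d_0,\,c_0\tau_1\}/\Lambda .
\]

Write $F_0$ and $F_1$ for the maps at the two ends of the path. We have shown that there is an $\eta>0$ such that all the continued cycles lie in the compact invariant set
\[
K=\{x\in Y:\ |F_1^n(x)\mp1|\ge\eta\ \text{ for both signs and all }n\ge0\}.
\]
At most two cycles of $F_0$ contain a turning point. The remaining points of $\Fix(F_0^n)$ have distinct itineraries of length $n$, because $F_0$ is expanding. Their continuations are therefore $(n,\eta)$-separated. By (P2), $h(F_0)\le h(F_1|_K)$.

The map $F_1|_K$ is expansive, so it has a measure of maximal entropy. That measure does not have full support in $Y$. By (P3), $h(F_1|_K)<h(F_1)$, which proves (a).

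(b) We may assume $H(I)>0$, so that $\delta>0$ at $I$. Suppose $\delta>0$ at $I'$ as well. If both gains are at most $b_3$, apply Theorem \ref{Thm: Chaos}(c) and (P1). If only the first is, then $H(I)\le\log2<H(I')$. If neither is, apply (a). When $\mu\ge1+\sqrt2$, the inequality $H(I)>0$ implies $s>1$, and so $\delta>0$ at $I'$ automatically.

(c) On $\{b\ge b_3\}$ the function $H$ is continuous by (P2), and it is strictly increasing in each input. It equals $\log2$ on $\{b=b_3\}$ and $\log(1+\sqrt2)$ at $(1,1)$. Let $a$ be the solution of $H(a,1)=h$. For each $I_1\in[a,1]$ there is exactly one $I_2$ with $H(I_1,I_2)=h$, and for $I_1<a$ there is none. The resulting function is strictly decreasing. It has a compact graph, so it is continuous, and by symmetry it equals $a$ at $I_1=1$.
\end{proof}

The condition on $\delta$ in (b) cannot be dropped for all $\mu$. Take $\mu=1/\nu=25/16$. At the input $(4/5,3/4)$ we have $\delta=1/64$, $t=41/15$ and $st=41/16$, so $H>0$. At $(4/5,4/5)$ we have $\delta=0$, so $H=0$.

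The persistence of cycles also depends on the direction of the path. At constant gain, the same family shows the behavior predicted in \cite{DGK}.

\begin{prop}
Fix $b\in(b_3,1)$ and increase $\alpha$. In every interval of admissible values of $\alpha$, some cycle is destroyed at $-1$ and some cycle is created at $1$.
\end{prop}

\begin{proof}
Use $\log r$ as the parameter. Now $\dot z_n=\dot z_{n+1}/s$ at inner points and $\dot z_n=-\dot z_{n+1}/t$ at returning points. At a crossing point followed by $k$ inner points,
\[
\dot z_n=\mp(z_n-z_0)+q_n\dot z_{n+k+1},\qquad q_n=\frac1{\rho ts^k}<z_n-z_0 ,
\]
with the upper sign on the right side. By \eqref{Eq: Coef} and Lemma \ref{Lem: Ratio}, $q_n\le q:=\min\{2/5,\,\mu/z_0^2\}$. Also $d\le\mu-z_0=1/\kappa$.

We claim that $q+1/\kappa<1$. For $\mu\le3$ this follows from $1/\kappa\le1/2$. For $\mu\ge3$ it follows from $\mu/z_0^2<2/(\mu+1)$, which is equivalent to $\mu^4-3\mu^3+\mu^2-\mu+2>0$.

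If $\max|\dot z_n|$ is positive, it is attained at a crossing point. It is therefore at most $E:=1/(\kappa(1-q))<1$, and so $\mp\dot z_n\ge(1-E)(z_n-z_0)$ at crossing points. Hence periodic points near $-1$ approach $-1$, and periodic points near $1$ recede from $1$, at speeds bounded below. Cycles are dense in $Y$, since $F$ is exact. A cycle that starts close enough to $-1$ therefore meets $-1$ within the given parameter interval. It does so at nonzero speed, after which its itinerary ceases to be realized. Reversing the parameter gives the statement at $1$.
\end{proof}

\subsection{Loss of entropy near the ideal input}

At the ideal input the turning points lie on the $4$-cycle $1\mapsto\mu\mapsto-1\mapsto-\mu$. We measure the loss of entropy by the time for which their orbits stay near this cycle. Exponents of the form entropy divided by Lyapunov exponent also occur for maps with holes \cite{BR}. Below, $X\asymp X'$ means that $X/X'$ lies between two positive constants depending only on $\mu$.

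\begin{thm}\label{Thm: Loss}
As $(I_1,I_2)\to(1,1)$ from any direction within the square,
\[
\log(1+\sqrt2)-H(I_1,I_2)\asymp(1-I_1I_2)^{\omega},\qquad
\omega=\frac{2\log(1+\sqrt2)}{\log\big(\mu(\mu+1)/(\mu-1)\big)} .
\]
Here $\omega\le1$, with equality only for $\mu=1+\sqrt2$.
\end{thm}

\begin{proof}
Let $\varepsilon=1-b$, so that $0\le\alpha\le\mu\varepsilon$. From \eqref{Eq: F},
\[
F^2(1)+1=\varepsilon+\alpha+t(\mu\varepsilon-\alpha),\qquad
1-F^2(-1)=\varepsilon-\alpha+t(\mu\varepsilon+\alpha).
\]
Since $t>1$ and $A,B\to1$, it follows that $1-m_\pm\asymp\varepsilon$.

Write $e=1-z$. For $0\le e\le d/s$, the map $F^2$ changes side and acts by
\[
e\mapsto(1-m_\pm)+\rho\,st\,e .
\]
Apply it repeatedly to $J=[-1,F^2(1)]$. The factors $\rho$ alternate between $1/r$ and $r$, while $r\to1$ and $st\to\mu\kappa>1$. So, as long as this formula applies, both the length of $F^{2j}(J)$ and its largest $e$-coordinate are $\asymp\varepsilon(st)^j$. Let $n$ be the first index at which that coordinate exceeds $d/s$. Since $d/s\to1/(\mu\kappa)$, we have
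\[
\varepsilon(st)^n\asymp1,\qquad |F^{2n}(J)|\asymp1 ,
\]
and $F^{2n}$ is monotone on $J$.

Let $\varphi$, $\lambda$ and $M_\pm$ be as in the proof of Theorem \ref{Thm: Chaos}. An interval of length $\asymp1$ covers $Y$ in a bounded number of steps. The constant slope map is $\lambda$-Lipschitz, so the image of such an interval under $\varphi$ also has length $\asymp1$. This applies to $F^{2n}(J)$ and to $[-1,x_0]$. Therefore
\[
1-M_+=\frac{|\varphi(J)|}{|\varphi([-1,x_0])|}\asymp\lambda^{-2n}.
\]
The same argument for $[F^2(-1),1]$ changes $n$ by a bounded amount, so $1-M_-\asymp\lambda^{-2n}$.

Put $\lambda_*=1+\sqrt2$. By \eqref{Eq: M},
\[
\lambda_*-\lambda\asymp1-\lambda^2(\lambda-2)^2=1-M_+M_-\asymp\lambda^{-2n}.
\]
As $\lambda>2$, the product $n(\lambda_*-\lambda)$ is bounded, and hence $\lambda^{-2n}\asymp\lambda_*^{-2n}$. Similarly $n\varepsilon$ is bounded and $st=\mu\kappa(1-\varepsilon)^2$, so $\varepsilon\asymp(\mu\kappa)^{-n}$. Together these give $\lambda_*-\lambda\asymp\varepsilon^\omega$. Lastly,
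\[
\mu\kappa=(\mu-1)+3+\frac2{\mu-1}\ge3+2\sqrt2=\lambda_*^2,
\]
with equality only when $\mu-1=\sqrt2$.
\end{proof}

Thus $\mu=1+\sqrt2$ is the only slope parameter for which the loss of entropy is at most proportional to the input error.

\section{Set/reset flip-flop}\label{Sec: RSFF}

\subsection{Chaos}

In the deterministic RSFF of \cite{RJB}, the two outputs and the first threshold voltage form the closed system
\begin{equation}\label{Eq: RSFF}
Q_{n+1}=(1-R)(1-Q_n'),\quad Q'_{n+1}=(1-S)(1-Q_n),\quad \xi_{n+1}=f(R,Q_n',\xi_n)
\end{equation}
on $[0,1]^2\times[-\mu\nu,\mu\nu]$. Outside the hold state $R=S=0$ the outputs settle down, and the results for the gate apply.

\begin{thm}\label{Thm: RSFF}
Let $\mu\nu\ge1$, and let $R,S\in[0,1]$ with $R+S>0$. The entropy of \eqref{Eq: RSFF} is $H(R,Q_*')$, where
\[
Q_*'=\frac{R(1-S)}{R+S-RS}.
\]
If $\mu\ge1+\sqrt2$, this entropy is nondecreasing in $R$ and nonincreasing in $S$, and it is positive if and only if
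\[
\frac{R^2(1-S)}{R+S-RS}>\frac{\mu-1}{\mu+1}.
\]
\end{thm}

\begin{proof}
The second iterate of the output map is a contraction with factor $(1-R)(1-S)<1$. Its fixed point has second coordinate $Q_*'$. Every invariant measure is therefore carried by the fiber over this point, and the variational principle gives the first claim. Since $Q_*'$ is nondecreasing in $R$ and nonincreasing in $S$, the rest follows from Theorems \ref{Thm: Chaos} and \ref{Thm: Mono}.
\end{proof}

\subsection{Comparison with the earlier analysis}

The parameters chosen in \cite{RJB} to match the experiments are $\mu=3.2$ and $\nu=0.5694$. They satisfy $\mu\nu\ge1$ and $\mu\ge1+\sqrt2$, so $H$ is monotone in each input on the whole square. Table \ref{Tab: Regimes} lists the regimes given by our formulas. The chaos theorem of \cite{RJB} lies in the last row. The exponent in Theorem \ref{Thm: Loss} is $\omega\approx0.974$.

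\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||l|l}
Gain $b=I_1I_2$ & Dynamics & Entropy\\
\hline
$b\le11/21$ & every orbit tends to a cycle & $0$\\
$11/21<b<b_2\approx0.744$ & chaos, no $3$-cycle & $h_T(s,t)>0$\\
$b_2\le b\le281/336$ & chaos, all periods & $h_T(s,t)\le\log2$\\
$281/336<b<1$ & one mixing attractor & in $(\log2,\log(1+\sqrt2))$\\
$b=1$ & one mixing attractor & $\log(1+\sqrt2)$
\end{tabular}
\caption{Regimes of the first gate for $\mu=3.2$ and $\nu=0.5694$.}\label{Tab: Regimes}
\end{table}

\section{Conclusions}

The threshold map of the chaotic NOR gate was known to be chaotic at one input. We have determined exactly which analog inputs make it chaotic, which give all periods, and at what gain its two sides merge. In the merged regime, a bound on the velocities of periodic points, uniform over all cycles, shows that the entropy increases strictly with each input. This holds even though cycles are both created and destroyed along every path of constant gain. We have also found the sharp rate at which entropy is lost near the ideal input.

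These are theorems about the deterministic model with constant inputs. They do not cover the stochastic race model of \cite{RJB}. The connectedness question of \cite{BvS13} concerns a different piecewise linear family and is not settled here. It would be interesting to extend Lemma \ref{Lem: Velocity} to unequal outer slopes, and to test the thresholds of Table \ref{Tab: Regimes} on a physical circuit.

\appendix
\section{Monotonicity for skew tent maps}

We prove the last statement of (P1), including the case $s<1$. Let $s\le s'$ and $t\le t'$, and let $T$ and $T'$ be the corresponding maps. We may assume $t>1$. By lower semicontinuity we may also decrease $s$ slightly, so that $s^it^j\ne1$ for all nonnegative integers $i,j$, not both zero.

Let $P$ be a cycle of $T$ of period at least $2$ that avoids $0$. It has points on both sides of $0$. The set $P\cup\{0\}$ cuts the convex hull of $P$ into intervals $J_i$. Each $T(J_i)$ is a union of such intervals, together with $[\max P,1]$ when $0\in J_i$. The vector $L$ of their lengths therefore satisfies
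\[
L=DL+(1-\max P)\,v ,
\]
where the entries of the matrix $D$ and the vector $v$ are $0$, $1/s$ or $1/t$, and $v_i>0$ exactly when $0\in J_i$. Some iterate of each $J_i$ contains $0$. Otherwise an iterate of $T$ would map an interval affinely onto itself, which our choice of $s$ excludes.

Let $D'\le D$ and $v'\le v$ be obtained by inserting the new slopes. The series $L'=\sum_{k\ge0}(D')^kv'$ is dominated by $L/(1-\max P)$. It has positive entries and satisfies $L'=D'L'+v'$. Lay out intervals of these lengths in the original order around $0$, and let $P'$ be the set of their nonzero endpoints. Consider the skew tent map with slopes $s',-t'$ and value $\max P'+1$ at $0$. By the equation for $L'$, it permutes $P'$ as $T$ permutes $P$. Up to scaling, this map is $T'$.

So $T'$ realizes the itinerary of $P$. Distinct points of $\Fix(T^n)$ whose orbits avoid $0$ have distinct itineraries of length $n$. Hence, up to a bounded error, $\#\Fix(T^n)$ is at most the number of monotone pieces of $(T')^n$. By (P2), $h_T(s,t)\le h_T(s',t')$.

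\end{document}
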